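\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks,citecolor=blue,linkcolor=red!60!black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cla}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\newtheorem{fact}[thm]{Fact}
\newmdenv[hidealllines=true,backgroundcolor=gray!20]{wrapper}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\dyn}{\mathrm{OPT}_{\mathrm{dyn}}}
\newcommand{\sta}{\mathrm{OPT}_{\mathrm{sta}}}
\newcommand{\FL}{\mathrm{FL}}

\title{The Price of Static Prices in Loss Networks}
\author{Claude}
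\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study pricing in loss networks. Jobs arrive according to Poisson processes, hold bundles of reusable resources for a random time, and are lost if they do not fit. We ask what fraction of the optimal dynamic revenue a seller can guarantee with one fixed price per class of jobs.

\smallskip

If every job uses at most $L$ distinct resources, in arbitrary amounts, we show that the answer is $2^{-L/2}$, up to factors polynomial in $L$. This settles an open question of Elmachtoub and Shi: static prices have a universal guarantee for each fixed $L$, but no absolute constant is possible. The standard fluid relaxation cannot certify more than $O(2^{-L})$. We get past it by following the approach that Kessel et al.\ (EC'22) took to stationary prophet inequalities, tightening the benchmark with constraints on what Poisson arrivals see.
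\end{abstract}

\section{Introduction}\label{sec:intro}

Many firms rent out their capacity. A cloud provider lends processors and memory to a job, and a network operator lends bandwidth along a path. Each admitted customer ties up resources that a better customer may soon need, so the best price depends on everything currently in service. Such prices are hard to compute and to explain, and it is natural to ask how much is lost by never changing them.

\smallskip

The classic model for these markets is the \emph{loss network} \cite{kelly}. Here, static prices are asymptotically optimal when capacities and demand grow together \cite{pt,pl}. For a single resource, of which each job needs one unit, there are also guarantees at every scale. Levi and Radovanovi\'c \cite{lr} show that a static policy earns half of the optimum. Besbes, Elmachtoub and Sun \cite{bes} obtain $15/19$ for one class with exponential service times, and Elmachtoub and Shi \cite{es} extend this to many classes and general service times. Such bounds are called \emph{universal}, as they hold for all capacities and rates. They have recently been studied for units that move between locations as well \cite{es26}.

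\smallskip

Less is known when a job needs several resources. Elmachtoub and Shi \cite{es} give a guarantee for static prices in \emph{unit-bundle} networks, where a job takes at most one unit of each resource. For such requirements, Baek and Ma \cite{bm} give a dynamic policy with ratio $1/(L+1)$ when jobs use at most $L$ resources. However, jobs in the motivating markets come in very different sizes. One needs a whole machine or link, while another needs a sliver of it. Elmachtoub and Shi \cite[Section 8]{es} leave open whether the best static prices have a constant universal guarantee once the unit-bundle condition is dropped.

\smallskip

In offline packing, arbitrary sizes do little harm: an $O(L)$ approximation is still possible \cite{bkns}. We ask whether static prices are similarly robust.

\subsection{Our contributions}

The \emph{width} of a network is the largest number of distinct resources that one job uses. We write $\sta$ and $\dyn$ for the optimal long-run revenue of static and dynamic prices. Our main result determines the worst-case ratio of the two, up to a polynomial in the width.

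\begin{wrapper}
\begin{thm}\label{thm:main}
Every loss network of width at most $L$, with regular valuations and arbitrary service time distributions, satisfies
\[ \sta\ \ge\ \frac{2^{-L/2}}{448L^3}\cdot\dyn. \]
For every $L$, some network of width at most $L$, with uniform valuations and exponential service times, satisfies
\[ \sta\ \le\ 2000L^2\cdot 2^{-L/2}\cdot\dyn. \]
\end{thm}
\end{wrapper}

Theorem~\ref{thm:main} answers the question of \cite{es} under both of its readings. If the constant may depend on the width, or on the number of resources, the answer is yes. If it must be absolute, the answer is no. Mixing job sizes changes the loss from $O(L)$ to exponential in $L$.

\smallskip

We next consider the usual benchmark, the fluid relaxation $\FL\ge\dyn$. It yields simpler prices with better constants, but with the wrong exponent.

\begin{thm}\label{thm:fluid}
Consider a network of width $L$ with $n$ resources. Given an optimal fluid solution, one can compute in polynomial time static prices which earn at least
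$\max\{2^{-L}/(8L),\,1/(16n)\}\cdot\FL$.
\end{thm}

No static policy can guarantee more than $O(2^{-L})\cdot\FL$ (Observation~\ref{obs:gap}). So Theorem~\ref{thm:main} requires a tighter benchmark.

\medskip\noindent\textbf{Techniques.}
We follow the plan of Kessel, Saberi, Shameli and Wajc \cite{kssw} for the stationary prophet inequality problem. They strengthen a relaxation using the fact that Poisson arrivals see time averages (PASTA), and they analyze fixed prices by comparison with a process free of contention. In our setting, PASTA says that a policy which serves an $\eps$ fraction of some demand must have room for it an $\eps$ fraction of the time. We show that freezing the policy at one random instant then recovers about an $\eps$ fraction of the revenue from this demand. If instead the policy serves less than an $\eps$ fraction, static prices can attract $1/\eps$ times as many of these jobs, and this recovers about $2^{-L}/\eps$. The two bounds meet at $\eps=2^{-L/2}$.

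Several other ingredients are borrowed. Static prices are derived from an optimal dynamic policy in \cite{bes,es}, there through its time averages. Choosing at random between big and small items is standard for knapsack constraints \cite{fsz}. Planting a set in noise and passing to the posterior is the device behind a proof of the spread lemma \cite{mnsz}. Our hard instance uses a variance argument over dyadic scales, as in \cite{drucker}.

\medskip\noindent\textbf{Scope.}
The guarantee in Theorem~\ref{thm:main} concerns the best static prices, as does the question of \cite{es}. We do not claim that prices attaining it can be found efficiently. Our hard instances have very many resources, and we do not determine the optimal dependence on $n$ alone.

\section{Preliminaries}\label{sec:prelims}

\textbf{Problem statement.}
A seller has a set $\calR$ of $n$ resources, each with capacity scaled to one, and faces a finite set $\calJ$ of classes. A job of class $j$ requires an amount $a_{rj}\in[0,1]$ of resource $r$. Its \emph{bundle} is $A_j\triangleq\{r:a_{rj}>0\}$, and $|A_j|\le L$. Class-$j$ jobs arrive according to a Poisson process of rate $\lambda_j>0$. Each has a private value and a service time of mean $\tau_j\in(0,\infty)$, drawn from distributions that depend on the class. All of these are independent. We let $\rho_j\triangleq\lambda_j\tau_j$.

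The system starts empty. Let $U_r(t)$ be the amount of resource $r$ in use just before time $t$. Class $j$ \emph{fits} at time $t$ if $U_r(t)+a_{rj}\le1$ for all $r$. An arriving job which fits is quoted a price. If it accepts, it pays and holds its resources until its service ends. All other jobs are lost.

We identify a price with the probability $q$ that it is accepted, and let $\phi_j(q)\ge0$ be the expected payment of a class-$j$ job at that price. Valuations are \emph{regular}, meaning that $\phi_j$ is concave and continuous, with $\phi_j(0)=0$. In particular,
\begin{equation}\label{eq:scale}
\phi_j(cq)\ge c\cdot\phi_j(q)\qquad\text{for all }c,q\in[0,1].
\end{equation}
Our guarantees use nothing else about $\phi_j$. So they also apply to welfare, and to irregular valuations if a static price may be a fixed lottery.

A \emph{dynamic policy} chooses $Q_j(t)\in[0,1]$ for each class, based on the history before time $t$ and on private randomness, with $Q_j(t)=0$ if $j$ does not fit. It does not see the service time of an arriving job. A policy is \emph{static} if $Q_j(t)$ equals a constant $q_j$ whenever $j$ fits. A policy's revenue is the limit superior, as $T\to\infty$, of its expected payments in $[0,T]$ divided by $T$. The suprema over dynamic and over static policies are $\dyn$ and $\sta$.

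\subsection{The fluid benchmark and a natural algorithm}

By Little's law and Jensen's inequality, $\dyn$ is at most the standard fluid bound (see, e.g., \cite{pl,lr}),
\[ \FL\triangleq\max\Big\{\sum_j\lambda_j\phi_j(y_j/\rho_j)\ \Big|\ \sum_j a_{rj}y_j\le1\ \ \forall r,\quad 0\le y_j\le\rho_j\ \ \forall j\Big\}. \]
Here $y_j$ stands for the average number of class-$j$ jobs in service. All of our policies run Algorithm~\ref{alg:main}, and differ only in the offered loads $z$ given to it.

\begin{algorithm}[h]
\caption{Static prices for offered loads $z_j\in[0,\rho_j]$}\label{alg:main}
\begin{algorithmic}[1]
\For{each arriving job, of class $j$}
  \If{the job fits}
    \State quote the price which is accepted with probability $q_j\triangleq z_j/\rho_j$
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

Simply scaling down a fluid solution does not work. Many tiny jobs can use a negligible part of a resource and yet almost never leave it idle, which shuts out any job that needs all of it. We therefore distinguish the resources on which class $j$ is \emph{big} and \emph{small},
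\[ B_j\triangleq\{r:a_{rj}>1/2\},\qquad S_j\triangleq A_j\setminus B_j. \]
Class $j$ is \emph{compatible} with a set $W\subseteq\calR$ if $B_j\subseteq W$ and $S_j\cap W=\emptyset$.

\subsection{Queuing theory background}

We use the following finite-horizon form of PASTA.

\begin{lem}[PASTA \cite{wolff}]\label{lem:pasta}
Consider Poisson arrivals of rate $\lambda$, and let $\psi(t)$ be a bounded predictable process, i.e., one determined by the history before time $t$. Then the expected sum of $\psi(t)$ over the arrival times $t\le T$ equals $\lambda\int_0^T\E[\psi(t)]\,dt$.
\end{lem}

For a level $\delta\in[0,1]$, define the \emph{weight} of class $j$ on resource $r$ by
\[ w_{rj}(\delta)\triangleq\min\{1,\,a_{rj}/\delta\}\ \text{ if }r\in A_j,\qquad w_{rj}(\delta)\triangleq0\ \text{ otherwise}, \]
where $w_{rj}(0)=1$ for $r\in A_j$. Comparing with a system in which no job is blocked gives the next two statements. They are proved in Appendix~\ref{app:prelims}.

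\begin{lem}\label{lem:round}
Suppose that loads $z_j\in[0,\rho_j]$ and levels $\delta_r\in[0,1]$ satisfy
\begin{enumerate}
\item[(i)] $a_{rj}\le1-\delta_r$ whenever $z_j>0$ and $r\in A_j$, and
\item[(ii)] $\sum_j z_jw_{rj}(\delta_r)\le\frac1{2L}$ for all $r$.
\end{enumerate}
Then Algorithm~\ref{alg:main} earns at least $\frac12\sum_j\lambda_j\phi_j(z_j/\rho_j)$. The same holds, without (i) and (ii), if $\sum_jz_j\le\frac12$.
\end{lem}

\begin{cor}\label{cor:round}
Suppose that all classes with $z_j>0$ are compatible with one set $W$, and that $\sum_ja_{rj}z_j\le\frac1{4L}$ for all $r$. Then Algorithm~\ref{alg:main} earns at least $\frac12\sum_j\lambda_j\phi_j(z_j/\rho_j)$.
\end{cor}

Our impossibility result uses the reversibility of loss networks.

\begin{lem}[\cite{kelly}]\label{lem:reversible}
With exponential service times, the vector $X$ of class populations under Algorithm~\ref{alg:main} has stationary distribution proportional to $\prod_jz_j^{X_j}/X_j!$ on the feasible states. Consequently, for every function $g\ge0$,
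\[ \E[X_j\cdot g(X-e_j)]=z_j\cdot\E\big[g(X)\cdot\one[j\text{ fits in }X]\big]\le\rho_j\cdot\E[g(X)]. \]
\end{lem}

\section{A tighter benchmark}\label{sec:benchmark}

\paragraph{Limitations of the fluid benchmark.}
The next observation, proved in Appendix~\ref{app:benchmark}, shows that no comparison with $\FL$ can give Theorem~\ref{thm:main}.

\begin{obs}\label{obs:gap}
For every $L$, some network of width at most $L$ has $\sta\le456\cdot2^{-L}\cdot\FL$.
\end{obs}

\subsection{Constraints on what arrivals see}

The fluid relaxation records only how often each class is admitted. We also record the states in which this happens. Fix a dynamic policy and a horizon $T$. Its \emph{snapshot} is the random pair of vectors $(Q,U)\triangleq(Q(t),U(t))$, where $t$ is uniform in $[0,T]$ and independent of everything else. By PASTA, the policy's expected average revenue in $[0,T]$ is
\begin{equation}\label{eq:revenue}
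\sum_j\lambda_j\,\E[\phi_j(Q_j)].
\end{equation}

\begin{lem}\label{lem:snapshot}
For all large enough $T$, the snapshot of any policy satisfies
\begin{align}
&Q_j>0\ \Longrightarrow\ a_{rj}\le1-U_r &&\forall j,r,\label{eq:fit}\\
&\sum_j\rho_j\,a_{rj}\,\E[Q_j]\le2 &&\forall r,\label{eq:capacity}\\
&\sum_j\rho_j\,w_{rj}(\delta)\,\E\big[Q_j\one[U_r\le\delta]\big]\le4 &&\forall r,\ \forall\delta\in[0,1].\label{eq:level}
\end{align}
\end{lem}

\begin{proof}
Constraint~\eqref{eq:fit} holds by definition. For the others, choose $s$ so that for every $j$, the class-$j$ service time truncated at $s$ has mean at least $\frac34\tau_j$. Let $T\ge2s$.

Fix $r$ and $\delta$. Mark each job which uses $r$ and is admitted at a time $t\le T$ with $U_r(t)\le\delta$. Give a marked class-$j$ job the weight $w_{rj}(\delta)$. At any time, the marked jobs in service have total weight at most $2$. Indeed, the one admitted last has weight at most $1$, and it found all the others in service. Those therefore require at most $\delta$ of $r$ in total, and so have total weight at most $1$. (If $\delta=0$, there are no others.)

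By PASTA, the expected number of marked class-$j$ jobs is $\lambda_jT\cdot\E[Q_j\one[U_r\le\delta]]$. A job's service time is independent of whether it is marked, so a marked class-$j$ job spends expected time at least $\frac34\tau_j$ in service during $[0,T+s]$. Integrating the total weight over this interval gives
\[ \tfrac34T\sum_j\rho_j\,w_{rj}(\delta)\,\E\big[Q_j\one[U_r\le\delta]\big]\le2(T+s)\le3T, \]
which is \eqref{eq:level}. For \eqref{eq:capacity}, repeat the argument with all jobs admitted by time $T$ and the weights $a_{rj}$, whose total never exceeds $1$.
\end{proof}

\section{Approximation ratios of static prices}\label{sec:ratios}

\subsection{Warm-up: proof of Theorem~\ref{thm:fluid}}

Let $y$ be an optimal fluid solution, and let $W$ be a uniformly random subset of $\calR$. Set $z_j=y_j/(4L)$ if $j$ is compatible with $W$, and $z_j=0$ otherwise. Each class is compatible with probability at least $2^{-L}$. By Corollary~\ref{cor:round} and \eqref{eq:scale}, the expected revenue is at least $2^{-L}\FL/(8L)$. A suitable $W$ can be found by the method of conditional expectations.

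For the second bound, cover $\calJ$ by $n+1$ sets: the classes with $B_j=\emptyset$ and, for each $r$, the classes that are big on $r$. Taking $W=\emptyset$ earns a $1/(8L)$ fraction of the fluid revenue of the first set. The classes that are big on $r$ have $\sum_jy_j\le2$. Setting $z_j=y_j/4$ on them, and zero elsewhere, earns $1/8$ of their fluid revenue by the last part of Lemma~\ref{lem:round}. The best of these $n+1$ guarantees is at least $\FL/(8L+8n)\ge\FL/(16n)$. \qed

\medskip

In a unit-bundle network, no resource has both big and small users. Then one set $W$ is compatible with every class, and the same proof gives the ratio $1/(8L)$.

\subsection{Proof of Theorem~\ref{thm:main} (guarantee)}

Fix a dynamic policy and a snapshot satisfying Lemma~\ref{lem:snapshot}, and let $\eps\triangleq2^{-L/2}$. We split each class's revenue into a \emph{steady} part, from prices that are offered often, and a \emph{bursty} part, from discounts that are offered rarely. Define
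\begin{align*}
u_j&\triangleq\max\{u\in[0,1]:\bbP[Q_j\ge u]\ge\eps\}, & H_j&\triangleq\min\{Q_j,u_j\},\\
m_j&\triangleq\E\big[Q_j\one[Q_j>u_j]\big], & h_j&\triangleq\E[H_j].
\end{align*}
Then $h_j\ge\eps u_j$, and $\pi_j\triangleq\bbP[Q_j>u_j]$ satisfies $m_j\le\pi_j\le\eps$. As $\phi_j\ge0$, we have
\[ \phi_j(Q_j)\le\phi_j(H_j)+\phi_j(Q_j)\one[Q_j>u_j]. \]
By Jensen's inequality, the first term has mean at most $\phi_j(h_j)$. The second has mean zero if $\pi_j=0$. Otherwise its mean is at most $\pi_j\phi_j(m_j/\pi_j)$, which by \eqref{eq:scale} is at most $\eps\phi_j(m_j/\eps)$. Hence the revenue \eqref{eq:revenue} is at most $\mathrm{Steady}+\mathrm{Bursty}$, where
\[ \mathrm{Steady}\triangleq\sum_j\lambda_j\phi_j(h_j),\qquad \mathrm{Bursty}\triangleq\sum_j\lambda_j\,\eps\,\phi_j(m_j/\eps). \]

\subsubsection{The steady revenue}

Here we draw one snapshot and use its occupancies as the levels in Lemma~\ref{lem:round}.

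\begin{lem}\label{lem:steady}
$\sta\ge\frac{\eps}{64L^2}\cdot\mathrm{Steady}$.
\end{lem}

\begin{proof}
Classes with $h_j=0$ contribute nothing, and we give them load zero. For each other class, define a probability measure on snapshots by $\bbP_j[\mathcal E]\triangleq\E[H_j\one[\mathcal E]]/h_j$. Since $H_j\le u_j\le h_j/\eps$,
\begin{equation}\label{eq:density}
\bbP[\mathcal E]\ge\eps\cdot\bbP_j[\mathcal E]\qquad\text{for every event }\mathcal E.
\end{equation}
For $r\in A_j$, let $\theta_{rj}$ be the least $\theta$ with $\bbP_j[U_r\le\theta]\ge\frac1{2L}$. Then $\bbP_j[U_r<\theta_{rj}]\le\frac1{2L}$.

Call class $j$ \emph{active} in a snapshot if $Q_j>0$ and $U_r\ge\theta_{rj}$ for all $r\in A_j$. We have $\bbP_j[Q_j>0]=1$, so a union bound gives $\bbP_j[j\text{ active}]\ge\frac12$. By \eqref{eq:density}, $\bbP[j\text{ active}]\ge\eps/2$.

Now draw a snapshot $(\hat Q,\hat U)$ from $\bbP$ and fix it. Set $\delta_r=\hat U_r$. Set $z_j=\rho_jh_j/(16L^2)$ for the classes active in this snapshot, and $z_j=0$ for the rest. Condition~(i) of Lemma~\ref{lem:round} follows from \eqref{eq:fit}. For (ii), note that an active class with $r\in A_j$ has $\delta_r\ge\theta_{rj}$, and therefore
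\[ h_j\le2L\cdot\E\big[H_j\one[U_r\le\delta_r]\big]\le2L\cdot\E\big[Q_j\one[U_r\le\delta_r]\big]. \]
In these expectations $\delta_r$ is a constant. Constraint~\eqref{eq:level} thus gives
\[ \sum_jz_jw_{rj}(\delta_r)\le\frac{2L\cdot4}{16L^2}=\frac1{2L}. \]
By Lemma~\ref{lem:round} and \eqref{eq:scale}, $\sta\ge\frac1{32L^2}\sum_{j\text{ active}}\lambda_j\phi_j(h_j)$. Averaging over the snapshot completes the proof.
\end{proof}

\subsubsection{The bursty revenue}

Here we may offer a class up to $1/\eps$ times its average bursty load. We would like to do so whenever it is compatible with a random set $W$. However, classes with similar bundles tend to be compatible together, and would overload their resources. We avoid this by planting a sample of jobs in $W$ and taking the loads from the posterior mean of the sample. We need one numerical fact, proved in Appendix~\ref{app:ratios}.

\begin{fact}\label{fact:p}
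For each $k\in\{0,\dots,L\}$ there is $p\in[0,1]$ with $p^k\ge\eps$ and $(1-p)^{L-k}\ge\eps$, where $0^0=1$.
\end{fact}

\begin{lem}\label{lem:bursty}
$\sta\ge\frac{\eps}{192L^2(L+1)}\cdot\mathrm{Bursty}$.
\end{lem}

\begin{proof}
Choose $k$ such that the classes with $|B_j|=k$ and $m_j>0$ account for at least a $\frac1{L+1}$ fraction of $\mathrm{Bursty}$, and discard all other classes. Let $p$ be given by Fact~\ref{fact:p}. Let $y_j\triangleq\rho_jm_j$, so that $\sum_ja_{rj}y_j\le2$ for all $r$, by \eqref{eq:capacity}.

Let $W_0$ contain each resource independently with probability $p$. Independently, sample $Z_j\sim\mathrm{Poisson}(y_j/(8L))$ jobs of each class $j$. Define
\[ W\triangleq W_0\cup\bigcup_{j:\,Z_j>0}B_j. \]
\emph{Keep} a sampled class-$j$ job if $S_j\cap W_0=\emptyset$ and, on each $r\in A_j$, the other sampled jobs require at most $\frac12$ in total. Let $Z'_j$ be the number of kept class-$j$ jobs. Our loads, which are functions of $W$ alone, are
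\[ z_j\triangleq\frac{\E[Z'_j\mid W]}{6L}. \]
We verify four properties. Two of them use the identity $\E[Z_jg(Z)]=\E[Z_j]\cdot\E[g(Z+e_j)]$ for independent Poisson variables.

\smallskip\noindent\emph{Compatibility.}
Suppose a class-$j$ job is kept. Then $B_j\subseteq W$. Moreover, $S_j$ avoids $W_0$ and no sampled job is big on a resource of $S_j$, so $S_j\cap W=\emptyset$. Thus $z_j>0$ only if $j$ is compatible with $W$.

\smallskip\noindent\emph{Capacity.}
If some kept job uses $r$, then all sampled jobs together require at most $\frac32$ of $r$. So $\sum_ja_{rj}Z'_j\le\frac32$ always, and hence $\sum_ja_{rj}z_j\le\frac1{4L}$.

\smallskip\noindent\emph{Demand.}
Conditioned on $B_j\subseteq W_0$, an event of probability $p^k\ge\eps$, the set $W$ has the unconditional distribution of $W\cup B_j$. So for every $V\subseteq\calR$,
\[ \E\big[Z_j\one[W=V]\big]=\frac{y_j}{8L}\cdot\bbP[W\cup B_j=V]\le\frac{y_j}{8L\eps}\cdot\bbP[W=V]. \]
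As $Z'_j\le Z_j$, we get $z_j\le y_j/\eps$. That is, $z_j/\rho_j\le m_j/\eps\le1$.

\smallskip\noindent\emph{Mean.}
The set $S_j$ avoids $W_0$ with probability at least $(1-p)^{L-k}\ge\eps$. Independently, by Markov's inequality, the sample requires more than $\frac12$ of a given resource with probability at most $2\cdot\frac2{8L}=\frac1{2L}$. The Poisson identity and a union bound over $A_j$ give $\E[Z'_j]\ge\frac{y_j}{8L}\cdot\frac\eps2$. Hence $\E[z_j]\ge\eps y_j/(96L^2)$.

\smallskip

By the first three properties, Corollary~\ref{cor:round} applies for every outcome of $W$. Since $z_j/\rho_j\le m_j/\eps$, inequality \eqref{eq:scale} gives
\[ \sta\ \ge\ \frac12\sum_j\lambda_j\phi_j(z_j/\rho_j)\ \ge\ \frac12\sum_j\frac{z_j}{y_j}\cdot\lambda_j\,\eps\,\phi_j(m_j/\eps). \]
The lemma follows by taking expectations, using the fourth property and the choice of $k$.
\end{proof}

By Lemmas~\ref{lem:steady} and~\ref{lem:bursty}, the average revenue of any dynamic policy over any long enough horizon is at most
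\[ \big(64L^2+192L^2(L+1)\big)\cdot\sta/\eps\ \le\ 448L^3\cdot2^{L/2}\cdot\sta. \]
This proves the first part of Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:main} (impossibility)}\label{sec:impossibility}

In our hard instance, slow jobs need whole resources on which faster jobs need only slivers. A dynamic policy can briefly clear out the fast jobs, admit a batch of slow ones, and resume. Under static prices the network is reversible, so jobs of a group must be able to enter in the same states in which that group is plentiful. We arrange that no state allows this for more than a small fraction of the groups.

The claimed bound is trivial for $L\le2$. For $L\ge3$, let $k\triangleq\lfloor(L-1)/2\rfloor$.

\paragraph{The instance.}
It has integer parameters $D,\Gamma\ge1$, and an integer $K\ge2\cdot4^k$ that is sufficiently large in terms of $k$, $D$ and $\Gamma$. Take a complete binary tree with $N=2^D$ leaves, numbered from left to right. Number its internal nodes $1,\dots,N-1$, so that node $v$ is the lowest common ancestor of leaves $v$ and $v+1$. The \emph{left leaves} of $v$ are those in its left subtree, and they satisfy $s\le v$. Its \emph{right leaves} satisfy $s>v$. With the root at depth zero, define
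\[ n_s\triangleq K^{2(N-s)},\qquad M_v\triangleq K^{2(N-v)-1},\qquad\tau_v\triangleq K^v,\qquad\omega_v\triangleq\frac{2^{-\mathrm{depth}(v)}}{D}. \]
Note that $n_v=KM_v$, that $M_v=Kn_{v+1}$, and that $\sum_v\omega_v=1$.

Leaf $s$ owns $n_s$ resources, and each internal node owns one private resource. A \emph{random left resource} of $v$ is a uniform resource of a uniform left leaf of $v$. A \emph{random right resource} is defined likewise.

Each internal node $v$ has a \emph{group} of jobs. They arrive at rate $\Gamma M_v/\tau_v$, and have exponential service times of mean $\tau_v$. Their values are uniform on $[c_v,2c_v]$, where $c_v\triangleq\omega_v\tau_v/M_v$. Each job independently draws $k$ random left resources and $k$ random right resources of $v$, with replacement. Its class consists of $v$ and these draws. The job requires
\begin{itemize}
\item the whole of each left resource drawn,
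\item an amount $\eta\triangleq1/(2\sum_{v'}M_{v'})$ of each right resource drawn, and
\item an amount $1/M_v$ of the private resource of $v$.
\end{itemize}
The width is at most $2k+1\le L$. At most $M_v$ jobs of group $v$ are ever in service. In particular, the slivers of size $\eta$ never fill more than half of a resource.

\begin{cla}\label{cla:static}
$\sta\le2k^2/D+112\,\Gamma\cdot4^{-k}$.
\end{cla}

\begin{proof}
Fix static prices and let $X$ be the stationary state. Let $N_v$ be the number of group-$v$ jobs in $X$. These are admitted at rate $\E[N_v]/\tau_v$ and each pays at most $2c_v$. So the revenue is at most $2\sum_v\omega_v\E[N_v]/M_v$.

Call a resource \emph{idle} if no job uses it. For a state $x$, let $f_v^-(x)$ and $f_v^+(x)$ be the probabilities that a random left resource and a random right resource of $v$ are idle. Let $\Delta_v\triangleq f_v^--f_v^+$. Along a uniformly random path from the root to a leaf, consider the fraction of idle resources at a leaf, averaged over the leaves below the current node. This is a martingale with values in $[0,1]$, whose increment at $v$ is $\pm\Delta_v(x)/2$. Its variance is at most $\frac14$, and so $\sum_v2^{-\mathrm{depth}(v)}\Delta_v(x)^2\le1$. Hence, for every state $x$,
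\begin{equation}\label{eq:tilt}
\sum_v\omega_v\one[\Delta_v(x)>1/k]\le k^2/D.
\end{equation}

We count the group-$v$ jobs of $X$ in three parts. First, some are the sole user of one of their right resources. There are at most $\sum_{s>v}n_s\le2M_v/K\le4^{-k}M_v$ of these. Second, if $\Delta_v(X)>1/k$, we bound the number of the others by $M_v$.

For the third part, suppose $\Delta_v(X)\le1/k$, and remove a job of class $j$ which shares all of its right resources. Afterwards its left resources are idle and its right resources are not. The removal leaves $f_v^+$ unchanged, and raises $f_v^-$ by at most $k/n_v\le1/k$. So $g_j(X-e_j)=1$, where
\[ g_j(x)\triangleq\one\big[\text{all left and no right resources of $j$ are idle in $x$, and }\Delta_v(x)\le2/k\big]. \]
By Lemma~\ref{lem:reversible}, the expected number of such jobs is at most
\[ \sum_{j\text{ in group }v}\rho_j\,\E[g_j(X)]=\Gamma M_v\cdot\E\Big[f_v^-(X)^k\big(1-f_v^+(X)\big)^k\,\one[\Delta_v(X)\le2/k]\Big]. \]
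By the AM--GM inequality, $f_v^-(1-f_v^+)\le(1+\Delta_v)^2/4$. So the last expectation is at most $(1+2/k)^{2k}4^{-k}\le e^4\cdot4^{-k}\le55\cdot4^{-k}$. Adding the three parts,
\[ \E[N_v]/M_v\le\bbP[\Delta_v(X)>1/k]+56\,\Gamma\cdot4^{-k}. \]
The claim follows by summing with the weights $2\omega_v$ and using \eqref{eq:tilt}.
\end{proof}

Next, we show that a dynamic policy can keep all groups busy, given enough spare demand.

\begin{cla}\label{cla:dynamic}
If $\Gamma=kD$, then $\dyn\ge1/32$.
\end{cla}

\begin{proof}
Let $\gamma\triangleq1/(16\Gamma)$. Give each internal node $v$ a periodic clock with period $\tau_v$ and an independent uniform phase. In each period, $v$ is \emph{draining} for time $\gamma\tau_v$, then \emph{open} for time $\gamma\tau_v$, and closed for the rest. A leaf is \emph{reserved} while it is a left leaf of some draining or open node. Our policy quotes the price $c_v$, which is always accepted, to a group-$v$ job if $v$ is open, none of the job's right resources belongs to a reserved leaf, and the job fits. It turns away all other jobs.

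Consider a group-$v$ job arriving at time $t$. By PASTA, we may treat its drawn resources as independent of the state at time $t$. Condition on any phase of $v$ for which $v$ is open at time $t$. The job is admitted unless one of the following happens.
\begin{enumerate}
\item \emph{One of its right resources belongs to a reserved leaf.} Such a leaf is a left leaf of at most $D$ nodes, none of which is $v$. So this has probability at most $kD\cdot2\gamma=1/8$.

\item \emph{The private resource of $v$ is full.} Every interval of length $\tau_v$ contains open time $\gamma\tau_v$. So the expected number of group-$v$ jobs in service is at most $\Gamma M_v\gamma\sum_{i\ge0}e^{-i}\le M_v/8$. By Markov's inequality, this event has probability at most $1/8$.

\item \emph{Another job holds the whole of one of its drawn resources.} Only groups $v'\ge s$ hold whole resources of leaf $s$, and they hold at most $k\sum_{v'\ge s}M_{v'}\le2kn_s/K$ of them. So this has probability at most $4k^2/K$.

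\item \emph{Another job holds a sliver of one of its left resources.} Let $s\le v$ be the leaf of this resource. The other job is from a group $v'<s$, so $\tau_{v'}\le\tau_v/K$. Leaf $s$ has been reserved throughout $[t-\gamma\tau_v,t]$, so that job was in service during this whole interval. This has probability at most $\sum_{v'<v}M_{v'}e^{-\gamma\tau_v/\tau_{v'}}\le NK^{2N}e^{-\gamma K}$.
\end{enumerate}
For large $K$, these probabilities sum to at most $1/2$. Node $v$ is open at time $t$ with probability $\gamma$, so the job is admitted with probability at least $\gamma/2$. The revenue is therefore at least
\[ \sum_vc_v\cdot\frac{\Gamma M_v}{\tau_v}\cdot\frac\gamma2=\frac{\Gamma\gamma}2\sum_v\omega_v=\frac1{32}.\qedhere \]
\end{proof}

Now take $D=2^k$ and $\Gamma=k2^k$. Claim~\ref{cla:static} gives $\sta\le114k^2\cdot2^{-k}$. By Claim~\ref{cla:dynamic}, and since $L/2-1\le k\le L/2$,
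\[ \frac{\sta}{\dyn}\le3648k^2\cdot2^{-k}\le1824L^2\cdot2^{-L/2}. \]
This completes the proof of Theorem~\ref{thm:main}. \qed

\medskip

The clocks are only a convenience. With exponential service times, deciding which jobs to admit at the prices $c_v$ is a finite Markov decision process. So some policy which looks only at the current populations does at least as well \cite{puterman}.

\appendix
\section*{APPENDIX}

\section{Omitted proofs of Section~\ref{sec:prelims}}\label{app:prelims}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Adapting the terminology of \cite{kssw}, call a job \emph{present} at time $t$ if it arrived before $t$, would have accepted its static price, and would still be in service had it been admitted. Every job in service is present. The expected number of present class-$j$ jobs is at most $\lambda_jq_j\tau_j=z_j$.

If $U_r(t)>\delta_r$, then the weights $w_{rj}(\delta_r)$ of the jobs in service sum to at least $1$. Indeed, either one of these weights equals $1$, or they sum to $U_r(t)/\delta_r$. By Markov's inequality and (ii), $\bbP[U_r(t)>\delta_r]\le\frac1{2L}$. By (i), a class with $z_j>0$ fits unless $U_r(t)>\delta_r$ for some $r\in A_j$. So at every time it fits with probability at least $\frac12$, and PASTA gives the revenue bound.

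If instead $\sum_jz_j\le\frac12$, then with probability at least $\frac12$ no job is present, and in that case every class fits.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:round}]
Set $\delta_r=0$ for $r\in W$, and $\delta_r=\frac12$ otherwise. Classes with $z_j>0$ are small on the resources they use outside $W$, which gives (i). They are big on those they use in $W$. So they satisfy $w_{rj}(\delta_r)\le2a_{rj}$ for all $r$, which gives (ii).
\end{proof}

\section{Omitted proofs of Section~\ref{sec:benchmark}}\label{app:benchmark}

\begin{proof}[Proof of Observation~\ref{obs:gap}]
The bound is trivial for $L\le2$. Otherwise, take the instance of Section~\ref{sec:impossibility} with $\Gamma=1$ and $D=k^24^k$. By Claim~\ref{cla:static}, $\sta\le114\cdot4^{-k}\le456\cdot2^{-L}$.

On the other hand, $y=\rho$ is feasible for the fluid relaxation. It puts load $1$ on each private resource. On a resource of leaf $s$, the slivers contribute load at most $\frac12$, and the jobs needing all of it contribute at most $k\sum_{v\ge s}M_v/n_s\le2k/K\le\frac12$. Hence $\FL\ge\sum_vc_vM_v/\tau_v=1$.
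\end{proof}

\section{Omitted proofs of Section~\ref{sec:ratios}}\label{app:ratios}

\begin{proof}[Proof of Fact~\ref{fact:p}]
Take $p=0$ if $k=0$, and $p=1$ if $k=L$. Otherwise, take $p=\eps^{1/k}$. It remains to show that $\eps^{1/k}+\eps^{1/(L-k)}\le1$. Let $\alpha=k/L$, $c=\frac{\ln2}2$ and $g(x)=e^{-c/x}$. Then the inequality reads $g(\alpha)+g(1-\alpha)\le1$.

The tangent to $g$ at $\frac12$ is $\ell(x)=\frac12+(x-\frac12)\ln2$. Since $g''(x)=g(x)\,c\,(c-2x)/x^4$, the function $g$ is concave on $[c/2,1]$, and so $g\le\ell$ there. On $(0,c/2]$ we have $g(x)\le e^{-2}<0.14<\ell(0)\le\ell(x)$. Therefore $g(\alpha)+g(1-\alpha)\le\ell(\alpha)+\ell(1-\alpha)=1$.
\end{proof}

\end{document}
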